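\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathcal S_{N_0}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[H\"older estimates for ratios of solutions]{A short proof of the H\"older estimates\\ for ratios of solutions sharing nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u,v$ solve the same uniformly elliptic equation in divergence form with Lipschitz coefficients, and let $v$ vanish wherever $u$ does. We give a short proof of the $C^{0,\alpha}$ estimate for $v/u$, for every $\alpha\in(0,1)$, with a constant that is uniform when the Almgren frequency of $u$ is bounded. No regularity of the ratio is assumed. We maximize one function of the radius and show by blow-up that the maximum cannot occur at a small radius. The argument needs no weighted Sobolev spaces, no Moser or Campanato iteration for the ratio, and no division theorem for polynomials.
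\end{abstract}
\maketitle

\section{Introduction}

Consider two solutions $u,v$ of
\begin{equation}\label{eq}
\dv(A\nabla u)=0\qquad\text{in }B_1\subset\R^n,\quad n\ge2,
\end{equation}
whose zero sets satisfy $Z(u)\subseteq Z(v)$. Estimates for the ratio $w=v/u$ go under the name of \emph{boundary Harnack principle on nodal domains}. The difficulty is that $Z(u)$ may be singular, and that the constants should not depend on its shape.

For harmonic functions, Logunov and Malinnikova \cite{LM1,LM2} showed that $w$ is real analytic. For Lipschitz coefficients, Lin and Lin \cite{LL} obtained a H\"older estimate with a small exponent by studying the geometry of the nodal domains.

Terracini, Tortone and Vita \cite[Theorem 1.1]{TTV} reached every exponent $\alpha<1$, under the \emph{a priori} assumption $w\in C^{0,\alpha}_{\rm loc}$. They work with the degenerate equation $\dv(u^2A\nabla w)=0$. Their proof combines weighted Sobolev inequalities, Moser iteration, a blow-up of this equation and Murdoch's division lemma \cite{Mur}.

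Recently Vita \cite[Theorem 1.1]{V} removed the \emph{a priori} assumption and dispensed with the degenerate equation. He constructs the best constant approximation of $w$ in $L^2(u^2dx)$ on every ball and compares these constants across scales. He then proves the decay of the excess by blow-up and Murdoch's lemma, and recovers $w$ by a Campanato argument. The same paper contains higher order Schauder estimates, which we do not discuss.

The purpose of this note is to prove the H\"older estimate in a simpler way.

\subsection{Main results}
Let $\mathcal A$ be the class of symmetric matrix fields $A=(a_{ij})$ on $B_1$ such that
$$
A(0)=\mathbb I,\qquad \lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2,\qquad [a_{ij}]_{C^{0,1}(B_1)}\le L .
$$
Solutions are weak solutions, and they are of class $C^1$. The Almgren frequency of a solution $u\not\equiv0$ is
$$
N(r)=\frac{r\int_{B_r}A\nabla u\cdot\nabla u\,dx}{\int_{\partial B_r}\mu u^2\,d\sigma},\qquad\text{where }\ \mu(x)=\frac{A(x)x\cdot x}{|x|^2}.
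$$
We denote by $\SN$ the set of solutions $u\in H^1(B_1)$ of \eqref{eq}, with $A\in\mathcal A$, such that $N(1)\le N_0$ and $\|u\|_{L^2(B_{1/2})}=1$. This set contains the class of the same name in \cite{TTV}, where $u(0)=0$ is also required and the frequency carries a factor $e^{Cr}\ge1$. A constant \emph{depends on $\SN$} if it is determined by $n,\lambda,\Lambda,L,N_0$.

\begin{Theorem}[Uniform H\"older bounds for the ratio]\label{main}
Let $\alpha\in(0,1)$ and $u\in\SN$. Let $v\in L^2(B_1)$ solve the same equation as $u$, with $Z(u)\subseteq Z(v)$. Then $v/u$ has a unique continuous extension from $B_{1/2}\setminus Z(u)$ to $B_{1/2}$, and
$$
\left\|\frac vu\right\|_{C^{0,\alpha}(B_{1/2})}\le C\|v\|_{L^2(B_1)},
$$
where $C$ depends only on $\SN$ and $\alpha$.
\end{Theorem}

This is the main theorem of \cite{TTV}, in the unconditional form due to \cite{V}. Only the proof is new, and we now describe it. Throughout, we write
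$$
M_f(x,r)=\sup_{B_r(x)}|f|.
$$
\begin{enumerate}
\item[(i)] We work only at points $x$ where $u(x)\ne0$, and we subtract from $v$ a single multiple of $u$, the same at all scales: $h=v-w(x)u$. Since $h(x)=0\neq u(x)$, the function
$$
\Phi(r)=\frac{M_h(x,r)}{r^\alpha M_u(x,r)}
$$
tends to zero as $r\to0$. Hence it attains its maximum over \emph{all} radii $r\in(0,1/4]$. This replaces the \emph{a priori} assumption of \cite{TTV}.

\item[(ii)] If we blow up at the maximizing radius, maximality controls the limit both at infinity and at the origin. The first bound forces the limits of $h$ and $u$ to be proportional, and the second forbids it. So the maximizing radius is not small. The boundedness and the H\"older continuity of $w$ then follow from the triangle inequality. The best approximations, their comparison across scales, the orthogonality condition and the Campanato step of \cite{V} are no longer needed.

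\item[(iii)] Several ingredients are borrowed. The scheme of blow-up and Liouville theorem goes back to Simon \cite{Sim} and is used in both \cite{TTV} and \cite{V}; for the selection of a worst scale see also \cite{Ser}. The approximation of $v$ by multiples of $u$ appears in \cite{DS}. The closest work is \cite{V}, where $v-cu$ is already measured against $u$ on the same ball, and the inclusion of zero sets is passed to the limit as in Lemma \ref{zeros} below.
\end{enumerate}

The rigidity result that we need is the following.

\begin{Theorem}[Liouville theorem for the ratio]\label{liouville}
Let $U,V$ be nonzero harmonic polynomials in $\R^n$ with $Z(U)\subseteq Z(V)$ and $\deg V\le\deg U$. Then $V$ is a constant multiple of $U$.
\end{Theorem}

This is a special case of Murdoch's lemma. We prove it directly by one integration by parts on the sphere, namely the classical Picone argument for the simplicity of a first eigenvalue (see for instance \cite{AH}).

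\subsection{Structure of the paper}
Section \ref{sec:class} recalls the doubling property of $\SN$ and the behavior of zero sets under limits. Theorem \ref{main} is proved in Section \ref{sec:holder}. Theorem \ref{liouville} is proved in Section \ref{sec:liouville}, which uses only Lemma \ref{zeros}.

\section{The class of solutions \texorpdfstring{$\SN$}{S}}\label{sec:class}

\subsection{Almgren monotonicity and doubling}
We use the interior estimate \cite[Theorems 8.17 and 8.32]{GT}: on compact subsets, the $C^{1,1/2}$ norm of a solution is bounded by a constant times its $L^2$ norm. The constant depends only on the sets and on $n,\lambda,\Lambda,L$.

We also use three standard facts from the theory of Garofalo and Lin \cite{GL}, in the form given in \cite[Sections 2.1--2.3]{LM3}. Here $u\in H^1(B_1)$ is a nontrivial solution of \eqref{eq} with $A\in\mathcal A$, and the constants depend only on $n,\lambda,\Lambda,L$ unless otherwise stated.
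\begin{enumerate}
\item[(a)] \emph{Monotonicity of the frequency.} The function $e^{Cr}N(r)$ is nondecreasing on $(0,1]$. Moreover, $H(r)=r^{1-n}\int_{\partial B_r}\mu u^2\,d\sigma$ satisfies $|H'/H-2N/r|\le C$ on $(0,1)$.
\item[(b)] \emph{Propagation of smallness.} For each ball $B\subseteq B_{3/4}$ there are $C>0$ and $\gamma\in(0,1)$, depending also on $B$, such that
$$
\sup_{B_{3/4}}|u|\le C\Big(\sup_B|u|\Big)^{\gamma}\Big(\sup_{B_{7/8}}|u|\Big)^{1-\gamma}.
$$
\item[(c)] \emph{Almost monotonicity of the doubling index.} There is $\rho\in(0,1/8]$ such that, for $x\in B_{1/2}$ and $0<r<\rho/4$,
$$
\log\frac{M_u(x,2r)}{M_u(x,r)}\le C\left(1+\log\frac{M_u(x,2\rho)}{M_u(x,\rho)}\right).
$$
\end{enumerate}
The frequency bound enters only through the following well-known consequence. In \cite{V} a doubling inequality of this kind is taken as the hypothesis.

\begin{Lemma}[Doubling]\label{doubling}
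There is $K\ge1$, depending only on $\SN$, such that for all $u\in\SN$, $x\in B_{1/2}$ and $0<r\le R\le1/4$,
\begin{equation}\label{D}
K^{-1}\le M_u(x,1/4)\le K,\qquad M_u(x,R)\le K(R/r)^K M_u(x,r).
\end{equation}
\end{Lemma}
\begin{proof}
By (a), $|H'/H|$ is uniformly bounded on $[1/4,1)$. Hence $\|u\|_{L^2(B_1)}\le C\|u\|_{L^2(B_{1/2})}=C$, and so $\sup_{B_{7/8}}|u|\le C$. Also $\sup_{B_{3/4}}|u|\ge|B_{1/2}|^{-1/2}$. Every ball $B_{\rho/4}(x)$ with $x\in B_{1/2}$ contains a member of a fixed finite family of balls, so (b) gives $M_u(x,\rho/4)\ge c>0$. Thus
$$
c\le M_u(x,r)\le C\qquad\text{for }\rho/4\le r\le1/4.
$$
Together with (c), this yields $M_u(x,2r)\le DM_u(x,r)$ for all $r\le1/8$, where $D$ depends only on $\SN$. Iterating gives \eqref{D}.
\end{proof}

\subsection{Limits of nodal sets}

\begin{Lemma}\label{zeros}
Let $U_k,V_k$ be continuous functions on balls exhausting $\R^n$, with $Z(U_k)\subseteq Z(V_k)$. Suppose that $U_k\to U$ and $V_k\to V$ locally uniformly, and that $U\not\equiv0$ is harmonic. Then $Z(U)\subseteq Z(V)$.
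\end{Lemma}
\begin{proof}
Let $V(z)\ne0$. There is a ball $B$ centered at $z$ in which $V_k$, and therefore $U_k$, has no zeros for large $k$. So each such $U_k$ has constant sign in $B$, and the limit $U$ does not change sign in $B$. If $U(z)=0$, the strong maximum principle and analyticity would give $U\equiv0$.
\end{proof}

\section{Uniform H\"older estimates for the ratio}\label{sec:holder}

In this section $\alpha\in(0,1)$ is fixed, and all constants depend only on $\SN$ and $\alpha$.

\begin{Proposition}[Decay at a point outside the nodal set]\label{decay}
Let $u\in\SN$, and let $h$ solve the same equation, with $Z(u)\subseteq Z(h)$. If $x\in B_{1/2}$ and $h(x)=0\ne u(x)$, then
$$
M_h(x,r)\le C\,M_h(x,1/4)\,r^\alpha M_u(x,r)\qquad\text{for }0<r\le1/4.
$$
\end{Proposition}
\begin{proof}
We may assume $M_h(x,1/4)>0$. The function
$$
\Phi(r)=\frac{M_h(x,r)}{r^\alpha M_u(x,r)},\qquad 0<r\le1/4,
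$$
is continuous. It tends to $0$ as $r\to0$, because $M_h(x,r)=O(r)$ and $M_u(x,r)\ge|u(x)|>0$. So it attains a positive maximum at some $\bar r\in(0,1/4]$. It suffices to show that $\bar r\ge\delta$ for a uniform constant $\delta>0$, since then \eqref{D} gives
$$
\Phi(r)\le\Phi(\bar r)\le\frac{M_h(x,1/4)}{\delta^\alpha M_u(x,\delta)}\le C\,M_h(x,1/4).
$$

Suppose instead that there are $A_k,u_k,h_k,x_k$ as above with maximizing radii $r_k\to0$. For $|y|<1/(4r_k)$, set
$$
U_k(y)=\frac{u_k(x_k+r_ky)}{M_{u_k}(x_k,r_k)},\qquad V_k(y)=\frac{h_k(x_k+r_ky)}{M_{h_k}(x_k,r_k)}.
$$
Then $\sup_{B_1}|U_k|=\sup_{B_1}|V_k|=1$. For $t\le1/(4r_k)$, the doubling inequality \eqref{D} and the maximality of $r_k$ give, respectively,
\begin{equation}\label{growth}
\sup_{B_t}|U_k|\le Kt^K\quad\text{if }t\ge1,\qquad\qquad \sup_{B_t}|V_k|\le t^\alpha\sup_{B_t}|U_k|\quad\text{if }t>0.
\end{equation}
Both functions solve the equation with matrix $A_k(x_k+r_ky)$. Along a subsequence, these matrices converge locally uniformly to a constant positive definite matrix $A_\infty$. By interior estimates, along a further subsequence $U_k\to U$ and $V_k\to V$ in $C^1_{\rm loc}(\R^n)$. The limits solve $\dv(A_\infty\nabla\,\cdot\,)=0$, satisfy \eqref{growth} with no upper restriction on $t$, and have $\sup_{B_1}|U|=\sup_{B_1}|V|=1$.

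After a linear change of variables, $U$ and $V$ are harmonic functions of polynomial growth, so they are polynomials. Letting $t\to\infty$ in \eqref{growth} gives $\deg V\le\deg U+\alpha$, that is, $\deg V\le\deg U$. Lemma \ref{zeros} and Theorem \ref{liouville}, applied in the new variables, show that $V=cU$. The normalization forces $|c|=1$. But then \eqref{growth} with $t=1/2$ gives $1\le2^{-\alpha}$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume $\|v\|_{L^2(B_1)}=1$, so that $\sup_{B_{3/4}}|v|\le C_0$. By \eqref{D}, the set $G=B_{1/2}\setminus Z(u)$ is dense in $B_{1/2}$. It is therefore enough to bound $w=v/u$ and its H\"older quotients on $G$.

For $x\in G$, put $h_x=v-w(x)u$. This solution vanishes on $Z(u)$ and at $x$, and $M_{h_x}(x,1/4)\le C_0+K|w(x)|$. By Proposition \ref{decay},
\begin{equation}\label{key}
M_{h_x}(x,r)\le C_1\big(1+|w(x)|\big)\,r^\alpha M_u(x,r)\qquad\text{for }0<r\le1/4.
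\end{equation}

\emph{Boundedness.} Fix $r_0\in(0,1/4]$ with $C_1r_0^\alpha\le1/2$. Since $w(x)u=v-h_x$, we get from \eqref{key}
$$
|w(x)|\le\frac{C_0+M_{h_x}(x,r_0)}{M_u(x,r_0)}\le\frac{C_0}{M_u(x,r_0)}+\frac{1+|w(x)|}{2}.
$$
By \eqref{D}, it follows that $|w|\le C$ on $G$.

\emph{H\"older continuity.} Let $x,y\in G$ and $r=|x-y|>0$. If $r>1/12$, the bound on $w$ suffices. Otherwise, we use the identity $(w(x)-w(y))u=h_y-h_x$ and the inclusions $B_r(x)\subseteq B_{2r}(y)\subseteq B_{3r}(x)$. By \eqref{key} and \eqref{D},
$$
|w(x)-w(y)|\,M_u(x,r)\le M_{h_x}(x,r)+M_{h_y}(y,2r)\le Cr^\alpha M_u(x,3r)\le Cr^\alpha M_u(x,r).
$$
Hence $|w(x)-w(y)|\le C|x-y|^\alpha$. \qed

\section{The Liouville theorem}\label{sec:liouville}

We first treat homogeneous polynomials.

\begin{Lemma}\label{homogeneous}
Let $P,Q$ be nonzero homogeneous harmonic polynomials of degrees $d$ and $m\le d$, with $Z(P)\subseteq Z(Q)$. Then $m=d$ and $Q=cP$ for a constant $c$.
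\end{Lemma}
\begin{proof}
All gradients and integrals are taken on $\mathbb S^{n-1}$. There, $P$ and $Q$ are eigenfunctions of $-\Delta_{\mathbb S^{n-1}}$ with eigenvalues $\kappa_d$ and $\kappa_m$, where $\kappa_j=j(j+n-2)$.

For $\eps>0$, let $f=(|Q|-\eps)^+$. Since $P$ does not vanish on the compact set $\{|Q|\ge\eps\}$, the function $f^2/P$, extended by zero, is Lipschitz. Using it as a test function in the equation for $P$, we obtain
$$
\int_{\{|Q|>\eps\}}\Big|\nabla f-\frac fP\nabla P\Big|^2=\int|\nabla f|^2-\int\nabla P\cdot\nabla\frac{f^2}{P}=\int|\nabla f|^2-\kappa_d\int f^2 .
$$
Moreover $\int|\nabla f|^2\le\int|\nabla Q|^2=\kappa_m\int Q^2$. Letting $\eps\to0$, Fatou's lemma gives
$$
\int_{\{Q\ne0\}}P^2\Big|\nabla\frac QP\Big|^2\le(\kappa_m-\kappa_d)\int Q^2\le0 .
$$
Thus $m=d$, and $Q/P$ equals a constant $c$ on a nonempty open subset of the sphere. The polynomial $Q-cP$ then vanishes on an open cone, hence identically.
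\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $d=\deg U$ and $m=\deg V$, and let $P,Q$ be the homogeneous parts of top degree of $U,V$. They are harmonic, and they are the locally uniform limits of $k^{-d}U(k\,\cdot)$ and $k^{-m}V(k\,\cdot)$ as $k\to\infty$. Lemma \ref{zeros} gives $Z(P)\subseteq Z(Q)$, so $m=d$ and $Q=cP$ by Lemma \ref{homogeneous}.

The harmonic polynomial $V-cU$ vanishes on $Z(U)$ and has no terms of degree $d$ or higher. If it were nonzero, the same argument would show that its degree is $d$. Hence $V=cU$.
\end{proof}

\end{document}
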